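\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\id}{Id}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\expec}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Moment bounds on the corrector of non-symmetric elliptic
finite difference equations from energy estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract.}
We give a short, self-contained proof of the optimal moment bounds of
Ben-Artzi, Marahrens and Neukamm for the corrector of a random, possibly
non-symmetric, elliptic equation on $\Z^d$, $d\ge2$. The equation enters only
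through energy estimates. No Calder\'on--Zygmund, Meyers or hole-filling
estimate is used, and one argument covers all dimensions. We bound the gradient
of a plane-wave version of the corrector, uniformly in the wave vector, by
averaging over scales. The bound on the corrector itself, with its logarithm in
dimension two, then follows from Plancherel's identity. Both bounds are obtained
for all finite moments under a spectral gap inequality alone.

\tableofcontents

\section{Introduction}

The subject of this note is the \emph{modified corrector}, that is, the bounded
solution $\phi_T$ of
\begin{equation}\label{eq:corr}
  \frac1T\phi_T+\nabla^*\big(a(\nabla\phi_T+\xi)\big)=0
  \qquad\text{in }\Z^d,\ d\ge2 .
\end{equation}
Here $\xi\in\R^d$, $T\ge2$, and $a$ is a random element of
$\Omega:=\Omega_0^{\Z^d}$, where, for a fixed $\lambda\in(0,1]$,
\[
  \Omega_0:=\big\{a_0\in\R^{d\times d}\,:\ y\cdot a_0y\ge\lambda|y|^2
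  \text{ and }|a_0y|\le|y|\text{ for all }y\in\R^d\big\}.
\]
For such coefficients the maximum principle may fail. Ben-Artzi, Marahrens and
Neukamm \cite{BMN} proved two estimates for stationary laws, with constants
independent of $T$. We give a new proof of both. Expectation is denoted by
$\expec{\cdot}$.
\smallskip

{\bf The first result} is the gradient bound
\[
  \expec{|\nabla\phi_T(0)+\xi|^{2p}}\le C|\xi|^{2p}.
\]
In \cite{BMN} it is derived from a logarithmic Sobolev inequality (LSI). Here
the weaker spectral gap inequality (SG) suffices.
\smallskip

{\bf The second result}, which is the main theorem of \cite{BMN}, reads
\[
  \expec{|\phi_T(0)|^{2p}}\le C\expec{|\nabla\phi_T(0)+\xi|^{2p}}\times
  \begin{cases}(\log T)^p&\text{if }d=2,\\ 1&\text{if }d>2.\end{cases}
\]
It is proved there under SG for $p\ge p_0(d,\lambda)$. We obtain it under the
same assumption for every $p\ge1$.
\medskip

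{\bf Relation to stochastic homogenization.}
As $T\uparrow\infty$, the function $\phi_T$ approximates the correction that
makes $x\mapsto\xi\cdot x$ harmonic for $\nabla^*a\nabla$, see \cite{PV}. Its
size governs the error of the two-scale expansion, and the moments of its
gradient enter the error in computing the homogenized coefficients. Applications
of both kinds are given in \cite{BMN}.
\medskip

{\bf Previous results and novelty of the paper.}
Naddaf and Spencer \cite{NS} brought SG into the subject. For diagonal
coefficients, moment bounds are due to Gloria and Otto \cite{GO} and to Gloria,
Neukamm and Otto \cite{GNO}, who rely on De~Giorgi--Nash--Moser theory. The later
proofs from SG that we know put another regularity estimate in its place. In
\cite{BMN} this is a weighted $\ell^{2q}$-bound, $q>1$, on the gradient of the
Green's function. For $d=2$ it requires a discrete weighted Calder\'on--Zygmund
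estimate, complex interpolation, and pointwise bounds on the Green's function of
the Laplacian. In the continuum, Bella and Otto \cite{BO} bound the gradient of
the corrector by hole-filling, and Fischer and Neukamm \cite{FN} combine
hole-filling with weighted Meyers estimates. The most economical treatment known
to us, by Josien and Otto \cite{JO}, rests on an annealed Meyers estimate, and
thus on Calder\'on--Zygmund theory in mixed norms (see also \cite{DO}). The
recent work of Gloria and Qi \cite{GQ} on degenerate lattice conductances passes
through Gehring's lemma, hole-filling and annealed Meyers estimates.

Two observations allow us to do without a regularity estimate. First, in the
usual absorption argument for the gradient, stationarity makes the powers of the
averaging scale cancel exactly. Any small factor then closes the argument, and
the $\ell^2$-orthogonality of different scales provides one. Second, this
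argument is unaffected if $\xi$ is replaced by a plane wave $e^{\ii k\cdot x}\xi$.
By Plancherel's identity it therefore also yields the Green's function bound
needed for the second result. We have not found these two steps in the
literature. The price is a poor dependence of the constants on $p$, which the
theorems of \cite{BMN} do not track either.

The other ingredients are known, and we prove them for completeness. The scheme
of controlling the gradient by its averages, estimating these by SG, and
absorbing, is that of \cite{BO}, where SG was already seen to suffice for
gradient bounds. The oscillation estimate follows \cite{GO,BMN}, and the use of
stationarity to exchange the arguments of the Green's function comes from
Marahrens and Otto \cite{MO}. The version of SG for higher moments is in
\cite{GNO,BMN}. An auxiliary massive term is used to separate scales in
\cite{JO}. Plane-wave correctors appear in the work of Conlon with Naddaf
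\cite{CN} and with Spencer \cite{CS} on the averaged Green's function; see
\cite{CD} for recent results.
\medskip

{\bf Outline of the paper.}
Section~\ref{S:main} states the results and explains the argument.
Section~\ref{S:proofs} contains the complete proofs, which quote nothing beyond
textbook facts such as the Lax--Milgram lemma and Plancherel's identity.

\section{Main results and sketch of proof}\label{S:main}

\subsection{General framework}

{\bf Discrete calculus.}
Functions on $\Z^d$ may be complex valued, and vectors and matrices carry the
Euclidean norm of their entries. We write $\delta$ for the indicator function of
the origin, $*$ for convolution on $\Z^d$, and
\[
  \nabla_ju(x):=u(x+e_j)-u(x),\quad
  \nabla^*h(x):=\sum_{j=1}^d\big(h_j(x-e_j)-h_j(x)\big),\quad
  L_a:=\frac1T+\nabla^*a\nabla .
\]
The Fourier transform is $\hat u(k):=\sum_xu(x)e^{-\ii k\cdot x}$, and $\fint dk$
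is the average over $[-\pi,\pi]^d$. The symbol of $\nabla$ is
$q(k):=(e^{\ii k_j}-1)_{j=1}^d$, and $|q(k)|\ge\frac2\pi|k|$ on this cube. For
$f\in\ell^2$ we set
\[
  \|f\|_{-1}^2:=\fint\frac{|\hat f(k)|^2}{\frac1T+|q(k)|^2}\,dk .
\]
Then $\|\nabla^*h\|_{-1}\le\|h\|_{\ell^2}$ and
$\|\nabla_jf\|_{-1}\le\|f\|_{\ell^2}$. The dimension will make itself felt only
through the elementary bound
\begin{equation}\label{eq:mu}
  \mu:=\|\delta\|_{-1}^2=\fint\frac{dk}{\frac1T+|q(k)|^2}\le C(d)
  \begin{cases}\log T&\text{if }d=2,\\ 1&\text{if }d>2.\end{cases}
\end{equation}

{\bf Random coefficients.}
We give $\Omega$ the product topology and let $\expec{\cdot}$ be the expectation
for a Borel probability measure on it. The measure is \emph{stationary} if it is
invariant under the shifts $\tau_za:=a(\cdot+z)$, $z\in\Z^d$. For a bounded
continuous function $\zeta\in C_b(\Omega)$, we denote by $\osc_{a(z)}\zeta$ the
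diameter of the set
$\{\zeta(a'):a'\in\Omega,\ a'=a\text{ on }\Z^d\setminus\{z\}\}$, and we put
\[
  D\zeta:=\Big(\sum_{z\in\Z^d}\big(\osc_{a(z)}\zeta\big)^2\Big)^{1/2}.
\]

\begin{definition}
The measure satisfies SG with constant $\rho>0$ if
\[
  \expec{(\zeta-\expec{\zeta})^2}\le\frac1\rho\expec{(D\zeta)^2}
  \qquad\text{for all real }\zeta\in C_b(\Omega).
\]
\end{definition}

The LSI of \cite{BMN} is the inequality
$\langle\zeta^2\log(\zeta^2/\langle\zeta^2\rangle)\rangle
\le\frac1{2\rho}\langle(D\zeta)^2\rangle$. It implies SG with constant $\rho$, as
one sees by inserting $1+t\zeta$ and letting $t\to0$. Throughout, $\lesssim$
means $\le$ up to a factor depending only on $d,\lambda,\rho$ and $p$.

\subsection{Main results}

In the three statements below we assume that $\expec{\cdot}$ is stationary and
satisfies SG with constant $\rho$, and that $1\le p<\infty$, $T\ge2$ and
$x\in\Z^d$.

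\begin{theorem}\label{T1}
The modified corrector satisfies
\[
  \expec{|\nabla\phi_T(x)+\xi|^{2p}}\le C(d,\lambda,\rho,p)\,|\xi|^{2p}.
\]
\end{theorem}

\begin{theorem}\label{T2}
The modified corrector satisfies
\[
  \expec{|\phi_T(x)|^{2p}}\le C(d,\lambda,\rho,p)
  \expec{|\nabla\phi_T(x)+\xi|^{2p}}\times
  \begin{cases}(\log T)^p&\text{if }d=2,\\ 1&\text{if }d>2.\end{cases}
\]
\end{theorem}

We deduce both from one estimate. Given $k\in[-\pi,\pi]^d$ and $\xi\in\C^d$, let
$g(x):=e^{\ii k\cdot x}\xi$. The \emph{plane-wave corrector} $v=v_{k,\xi}$ is the
bounded solution of
\begin{equation}\label{eq:v}
  L_av=\nabla^*\big((\id-a)g\big),
\end{equation}
see Lemma~\ref{L:well}. In terms of $V=V_{k,\xi}:=\nabla v+g$, the equation reads
$\frac1Tv+\nabla^*(aV)=\nabla^*g$. In particular $v_{0,\xi}=\phi_T$.

\begin{proposition}\label{P}
For all $k\in[-\pi,\pi]^d$ and $\xi\in\C^d$,
\[
  \expec{|V_{k,\xi}(x)|^{2p}}\le C(d,\lambda,\rho,p)\,|\xi|^{2p}.
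\]
\end{proposition}

\subsection{Sketch of proof of Theorem~\ref{T1}}

Theorem~\ref{T1} is the case $k=0$ of Proposition~\ref{P}. Let $|\xi|=1$ and let
$\eta_R$ be an averaging kernel of width $R$. An energy estimate and SG give,
respectively,
\begin{align*}
  \expec{|V(0)|^{2p}}&\lesssim
     R^{d(p-1)}\big(1+\expec{|\eta_R*\nabla v(0)|^{2p}}\big),\\
  \expec{|\eta_R*\nabla v(0)|^{2p}}&\lesssim
     1+R^{-d(p-1)}\expec{\|\eta_R*\nabla w\|_{\ell^2}^2\,|V(0)|^{2p}},
\end{align*}
where $w$ is the field of a dipole at the origin, so that
$\|\nabla w\|_{\ell^2}\lesssim1$. The powers of $R$ cancel, and only a small
constant is missing. To find it we write $\eta_R=(\eta_R-\eta_{nR})+\eta_{nR}$
and apply the second estimate to each part. The wider kernel gains the factor
$n^{-d(p-1)}$. The differences are almost orthogonal in $\ell^2$, so they gain
the factor $1/n$ on average over $R=1,n,\dots,n^{n-1}$.

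\subsection{Sketch of proof of Theorem~\ref{T2}}

The same application of SG, without the averaging, gives
\[
  \expec{|\phi_T(0)|^{2p}}\lesssim
  \mu^{p-1}\expec{\|w\|_{\ell^2}^2\,|\nabla\phi_T(0)+\xi|^{2p}} .
\]
The Fourier transform of $w$ is a multiple of a plane-wave field $V$ for the
transposed coefficients. Proposition~\ref{P} thus shows that $|\hat w(k)|^2$ has
moments of order $(\frac1T+|q(k)|^2)^{-1}$, and integration in $k$ produces the
last factor $\mu$.

\section{Auxiliary results and proofs}\label{S:proofs}

\subsection{Energy estimates and well-posedness}

For $0<\e\le1$ let $\omega_\e$ be the probability weight on $\Z^d$ proportional
to $e^{-\gamma\e|x|}$, where $\gamma:=\frac12\sqrt{\lambda/d}$, and let
$\|F\|_\e^2:=\sum_x\omega_\e(x)|F(x)|^2$.

\begin{lemma}\label{L:energy}
Let $a\in\Omega$ and $m\ge\e^2$. If $u,f,h$ are bounded and
$mu+\nabla^*(a\nabla u)=\e f+\nabla^*h$, then
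\[
  \e\|u\|_\e+\|\nabla u\|_\e\le\frac4\lambda\big(\|f\|_\e+\|h\|_\e\big).
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_\e$, $X:=\e\|u\|_\e$ and $Y:=\|\nabla u\|_\e$. We have
$\nabla(\omega u)=\omega\nabla u+r$ with $r_j=u(\cdot+e_j)\nabla_j\omega$. Since
$|\nabla_j\omega|\le2\gamma\e\min\{\omega,\omega(\cdot+e_j)\}$, the remainder
satisfies $\sum_x|r|^2/\omega\le4d\gamma^2X^2=\lambda X^2$. Testing the equation
with the summable function $\omega\bar u$ and taking real parts, we find
\[
  X^2+\lambda Y^2\le\sqrt\lambda\,XY+X\|f\|_\e+(Y+\sqrt\lambda\,X)\|h\|_\e .
\]
As $\sqrt\lambda\,XY\le\frac12(X^2+\lambda Y^2)$, this gives
$\frac\lambda4(X+Y)^2\le(X+Y)(\|f\|_\e+\|h\|_\e)$.
\end{proof}

For $u\in\ell^2$, ellipticity and the Cauchy--Schwarz inequality in Fourier space
give
\[
  \lambda E^2\le\operatorname{Re}\sum_x\bar u\,L_au\le E\,\|L_au\|_{-1},
  \qquad\text{where }E^2:=\tfrac1T\|u\|_{\ell^2}^2+\|\nabla u\|_{\ell^2}^2 .
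\]
Hence $L_a$ is invertible on $\ell^2$, and
\begin{equation}\label{eq:l2}
  \|\nabla L_a^{-1}f\|_{\ell^2}\le\lambda^{-1}\|f\|_{-1}
  \qquad\text{for }f\in\ell^2 .
\end{equation}
The Green's function $G(a;x,y)$ is the matrix of $L_a^{-1}$. The adjoint of $L_a$
is $L_{a^t}$, where $a^t\in\Omega$ is the pointwise transpose of $a$. Thus
\begin{equation}\label{eq:G}
  G(a;x,y)=G(a^t;y,x),\qquad G(a;x+z,y+z)=G(\tau_za;x,y).
\end{equation}

\begin{lemma}\label{L:well}
We have $\sum_y|G(a;x,y)|\le C(d,\lambda,T)$. For bounded $f$, the function
$u(x):=\sum_yG(a;x,y)f(y)$ is the only bounded solution of $L_au=f$. If
$a_n\to a$ in $\Omega$, and $f_n\to f$ pointwise and boundedly, then the
corresponding solutions converge pointwise.
\end{lemma}

\begin{proof}
Lemma~\ref{L:energy} with $m=\e^2=\frac1T$ and $h=0$, applied to all translates,
shows that $\|u\|_{\ell^\infty}\le C(d,\lambda,T)\|L_au\|_{\ell^\infty}$ for
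bounded $u$. This gives uniqueness. Applied to $u=L_a^{-1}f$, where $f$ equals
$\operatorname{sign}G(a;x,\cdot)$ on an arbitrary finite set and vanishes
elsewhere, it gives the bound on $G$. The series for $u$ therefore converges
absolutely, and $L_a$ may be applied term by term. Finally, the solutions for
$(a_n,f_n)$ are uniformly bounded, and each of their pointwise cluster points
solves $L_au=f$.
\end{proof}

In particular $v$ is well defined and bounded on $\Omega\times\Z^d$, and both $v$
and $G$ are continuous in $a$. By uniqueness, $F=v$ satisfies
\begin{equation}\label{eq:cov}
  F(a;x+z)=e^{\ii k\cdot z}F(\tau_za;x).
\end{equation}
So do $V$ and all differences and convolutions of $v$. For any such field $|F|$
is stationary, and it suffices to prove our results at $x=0$.
Lemma~\ref{L:energy} with $m=\e^2=\frac1T$, applied to \eqref{eq:v}, gives
$\|\nabla v\|_\e\le8|\xi|/\lambda$. Squaring and taking expectations, we obtain
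\begin{equation}\label{eq:second}
  \expec{|\nabla v(0)|^2}\lesssim|\xi|^2 .
\end{equation}

\subsection{Oscillations}

Define the \emph{dipole field} $w(a;x):=\nabla_yG(a;x,y)|_{y=0}$. Its components
solve $L_aw_j=\nabla^*(\delta e_j)$, so \eqref{eq:l2} yields
\begin{equation}\label{eq:w}
  \|\nabla w\|_{\ell^2}^2\le d\lambda^{-2}\qquad\text{for every }a\in\Omega .
\end{equation}

\begin{lemma}\label{L:osc}
Let $\expec{\cdot}$ be stationary, let $\chi:\Z^d\to\R$ have finite support, and
let $\zeta:=\chi*v(0)$. Then for $p\ge1$,
\[
  \expec{(D\zeta)^{2p}}\lesssim
  \|\chi\|_{-1}^{2(p-1)}\expec{\|\chi*w\|_{\ell^2}^2\,|V(0)|^{2p}} .
\]
\end{lemma}

\begin{proof}
{\bf Step 1.} Changing one coefficient.
Let $a'$ agree with $a$ outside $z$, and let $v',V'$ be the corresponding fields.
Subtracting the equations gives
\[
  L_a(v'-v)=\nabla^*\big((a-a')V'\big),
\]
where $(a-a')V'$ is supported at $z$ and has modulus at most $2|V'(z)|$. By
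\eqref{eq:l2} we get $|V(z)|\le\frac3\lambda|V'(z)|$, and, exchanging $a$ and
$a'$, also $|V'(z)|\le\frac3\lambda|V(z)|$. Moreover
$(v'-v)(y)=\nabla_zG(a;y,z)\cdot(a-a')(z)V'(z)$. Consequently
\[
  \osc_{a(z)}\zeta\lesssim|K(0,z)|\,|V(z)|,\qquad\text{where }
  K(x,z):=\sum_y\chi(x-y)\nabla_zG(a;y,z).
\]

{\bf Step 2.} Summation.
By \eqref{eq:G}, $K(0,\cdot)$ is the gradient of $L_{a^t}^{-1}\chi(-\,\cdot)$, so
\eqref{eq:l2} gives $\sum_z|K(0,z)|^2\le\lambda^{-2}\|\chi\|_{-1}^2$. H\"older's
inequality then yields
\[
  (D\zeta)^{2p}\lesssim\|\chi\|_{-1}^{2(p-1)}\sum_z|K(0,z)|^2|V(z)|^{2p}.
\]
By \eqref{eq:G}, \eqref{eq:cov} and stationarity,
$\langle|K(0,z)|^2|V(z)|^{2p}\rangle=\langle|K(-z,0)|^2|V(0)|^{2p}\rangle$. It
remains to sum over $z$ and to note that $K(\cdot,0)=\chi*w$.
\end{proof}

\subsection{The spectral gap inequality for higher moments}

\begin{lemma}\label{L:SG}
Assume SG, and let $p\in\{1,2,4,8,\dots\}$. Then every complex
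$\zeta\in C_b(\Omega)$ satisfies
$\expec{|\zeta-\expec{\zeta}|^{2p}}\lesssim\expec{(D\zeta)^{2p}}$.
\end{lemma}

\begin{proof}
We may assume $\expec{\zeta}=0$. For $p=1$, apply SG to the real and imaginary
parts. Let $p\ge2$ and suppose that the claim holds for $p/2$. Changing one
coefficient increases $|\zeta|$ by at most $D\zeta$, so
$D(|\zeta|^p)\le p(|\zeta|+D\zeta)^{p-1}D\zeta$. Thus SG for $|\zeta|^p$ gives
\[
  \expec{|\zeta|^{2p}}\le\expec{|\zeta|^p}^2
  +\frac{p^2}\rho\expec{(|\zeta|+D\zeta)^{2p-2}(D\zeta)^2}.
\]
By the induction hypothesis, the first term on the right is
$\lesssim\langle(D\zeta)^p\rangle^2\le\langle(D\zeta)^{2p}\rangle$. By Young's
inequality, the second is at most
$\frac12\langle|\zeta|^{2p}\rangle+C(p,\rho)\langle(D\zeta)^{2p}\rangle$.
\end{proof}

Together, Lemmas~\ref{L:osc} and~\ref{L:SG} give the only form in which SG is
used below. If $p$ is a power of two and $\chi$ is real with finite support, then
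\begin{equation}\label{eq:key}
  \expec{\big|\chi*v(0)-\expec{\chi*v(0)}\big|^{2p}}\lesssim
  \|\chi\|_{-1}^{2(p-1)}\expec{\|\chi*w\|_{\ell^2}^2\,|V(0)|^{2p}} .
\end{equation}

\subsection{Proof of Proposition~\ref{P} and Theorem~\ref{T1}}

By linearity and Jensen's inequality we may assume that $|\xi|=1$ and that
$p\ge2$ is a power of two. The number $A:=\expec{|V(0)|^{2p}}$ is finite by
Lemma~\ref{L:well}, and we must show that $A\lesssim1$. For integers $R\ge1$ we
use the Fej\'er kernel
\[
  \eta_R(x):=R^{-d}\prod_{j=1}^d\Big(1-\frac{|x_j|}R\Big)_+,
  \quad\text{with transform }\
  \theta\mapsto\prod_{j=1}^d
  \Big(\frac{\sin(R\theta_j/2)}{R\sin(\theta_j/2)}\Big)^2 .
\]
It is a probability weight supported in $(-R,R)^d$. Since $\eta_R\le R^{-d}$ and
$|\sin nt|\le n|\sin t|$, we have
\begin{equation}\label{eq:fejer}
  \|\eta_R\|_{\ell^2}^2\le R^{-d},\qquad
  0\le\hat\eta_{nR}\le\hat\eta_R\le1\quad\text{for all integers }n\ge1 .
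\end{equation}

{\bf Step 1.} The gradient is controlled by its averages: for all $R\ge1$,
\begin{equation}\label{eq:step1}
  A\lesssim R^{d(p-1)}\Big(1+\expec{|\eta_R*\nabla v(0)|^{2p}}\Big).
\end{equation}
Let $\e:=\lambda/(8dR)$. For bounded fields satisfying \eqref{eq:cov}, put
$N(F):=\expec{\|F\|_\e^{2p}}^{1/(2p)}$. By stationarity this seminorm does not
change when $F$ is translated. Furthermore,
\begin{equation}\label{eq:N}
  R^{-d(p-1)}\expec{|F(0)|^{2p}}\lesssim N(F)^{2p}\le\expec{|F(0)|^{2p}} .
\end{equation}
The upper bound is Jensen's inequality. For the lower bound use
$\|F\|_\e^{2p}\ge\sum_x\omega_\e^p|F|^{2p}$ and
$\sum_x\omega_\e^p\gtrsim R^{-d(p-1)}$, which holds because
$\omega_\e\gtrsim R^{-d}$ on $(-R,R)^d$.

Set $s:=\e^2/(\frac1T+\e^2)\in(0,1)$ and $u:=v-s\,\eta_R*v$. From \eqref{eq:v} we
compute
\[
  \Big(\frac1T+\e^2\Big)u+\nabla^*(a\nabla u)
  =\e^2(v-\eta_R*v)+\nabla^*\big((\id-a)g-s\,a(\eta_R*\nabla v)\big).
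\]
We apply Lemma~\ref{L:energy} to this equation. Since
$\nabla v=\nabla u+s\,\eta_R*\nabla v$ and $|(\id-a)g|\le2$, we obtain
\[
  N(\nabla v)\le\frac4\lambda
  \Big(\e N(v-\eta_R*v)+2+2N(\eta_R*\nabla v)\Big).
\]
For $y\in(-R,R)^d$, the difference $v-v(\cdot-y)$ is a signed sum of at most $dR$
translates of components of $\nabla v$. Hence
$N(v-\eta_R*v)\le dR\,N(\nabla v)$. As $\frac4\lambda\e dR=\frac12$, this term
can be absorbed, leaving $N(\nabla v)\lesssim1+N(\eta_R*\nabla v)$. Now
\eqref{eq:step1} follows from \eqref{eq:N} and $|V|\le1+|\nabla v|$.
\medskip

{\bf Step 2.} Estimate of averages: if $\psi$ is real, has finite support and
satisfies $\|\psi\|_{\ell^1}\le2$, then
\begin{equation}\label{eq:step2}
  \expec{|\psi*\nabla v(0)|^{2p}}\lesssim1+\|\psi\|_{\ell^2}^{2(p-1)}
  \expec{\|\psi*\nabla w\|_{\ell^2}^2\,|V(0)|^{2p}} .
\end{equation}
Indeed, $|\expec{\psi*\nabla v(0)}|\lesssim1$ by \eqref{eq:second}. To the
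fluctuation we apply \eqref{eq:key} with $\chi=\nabla_j\psi$, $j=1,\dots,d$,
using $\|\nabla_j\psi\|_{-1}\le\|\psi\|_{\ell^2}$.
\medskip

{\bf Step 3.} Averaging over scales.
Let $n\ge2$ be an integer; the implicit constants below do not depend on it. Put
$R_l:=n^l$ and $\psi_l:=\eta_{R_l}-\eta_{R_{l+1}}$. We use \eqref{eq:step1} with
$R=R_l$, split $\eta_{R_l}=\psi_l+\eta_{R_{l+1}}$, and apply \eqref{eq:step2} to
both parts. By \eqref{eq:fejer} and \eqref{eq:w},
\[
  \|\psi_l\|_{\ell^2}^2\le4R_l^{-d},\qquad
  \|\eta_{R_{l+1}}\|_{\ell^2}^2\le n^{-d}R_l^{-d},\qquad
  \|\eta_{R_{l+1}}*\nabla w\|_{\ell^2}^2\le d\lambda^{-2}.
\]
Therefore
\begin{equation}\label{eq:step3}
  A\lesssim R_l^{d(p-1)}
  +\expec{\|\psi_l*\nabla w\|_{\ell^2}^2\,|V(0)|^{2p}}+n^{-d(p-1)}A .
\end{equation}
By \eqref{eq:fejer}, the functions $\hat\psi_l$ are non-negative and their sum
telescopes, so that $\sum_l\hat\psi_l^{\,2}\le\sum_l\hat\psi_l\le1$. Plancherel's
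identity and \eqref{eq:w} give
\[
  \sum_{l=0}^{n-1}\|\psi_l*\nabla w\|_{\ell^2}^2\le d\lambda^{-2}
  \qquad\text{for every }a\in\Omega .
\]
Averaging \eqref{eq:step3} over $l=0,\dots,n-1$ and using $d(p-1)\ge1$, we arrive
at
\[
  A\le C_*\Big(n^{nd(p-1)}+\frac An\Big),\qquad C_*=C_*(d,\lambda,\rho,p).
\]
Choosing $n\ge2C_*$ proves Proposition~\ref{P}. The case $k=0$ is
Theorem~\ref{T1}.\qed

\subsection{Proof of Theorem~\ref{T2}}

{\bf Step 1.} We claim that
\begin{equation}\label{eq:dipole}
  \expec{\|w\|_{\ell^2}^4}^{1/2}\lesssim\mu .
\end{equation}
Fix $k$, write $q=q(k)$, and consider \eqref{eq:v} with coefficients $a^t$ and
with $g=e^{\ii k\cdot x}q=\nabla e^{\ii k\cdot x}$. Since
$\nabla^*g=|q|^2e^{\ii k\cdot x}$, we have
\[
  L_{a^t}\big(e^{\ii k\cdot x}+v_{k,q}(a^t;x)\big)
  =\Big(\frac1T+|q|^2\Big)e^{\ii k\cdot x}.
\]
By Lemma~\ref{L:well} and \eqref{eq:G}, this means
\[
  \sum_xG(a;x,y)e^{\ii k\cdot x}
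  =\frac{e^{\ii k\cdot y}+v_{k,q}(a^t;y)}{\frac1T+|q|^2}.
\]
Taking the gradient in $y$ at $y=0$ gives
\[
  \hat w(a;-k)=\frac{V_{k,q}(a^t;0)}{\frac1T+|q|^2}.
\]
Transposition acts site by site and maps $\Omega_0$ onto itself. The law of $a^t$
is therefore stationary and satisfies SG with the same constant, and
Proposition~\ref{P} applies to it. With Plancherel's identity and Minkowski's
inequality we conclude that
\[
  \expec{\|w\|_{\ell^2}^4}^{1/2}\le\fint\expec{|\hat w(-k)|^4}^{1/2}dk
  \lesssim\fint\frac{|q(k)|^2}{(\frac1T+|q(k)|^2)^2}\,dk\le\mu .
\]

{\bf Step 2.} Conclusion.
Differences of bounded stationary fields have mean zero. Hence
$\expec{\nabla\phi_T(0)}=0$, and taking expectations in \eqref{eq:corr} gives
$\expec{\phi_T(0)}=0$. Let $p$ be a power of two. We apply \eqref{eq:key} with
$k=0$ and $\chi=\delta$, then the Cauchy--Schwarz inequality, \eqref{eq:dipole}
and Theorem~\ref{T1}:
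\[
  \expec{|\phi_T(0)|^{2p}}\lesssim
  \mu^{p-1}\expec{\|w\|_{\ell^2}^4}^{1/2}
  \expec{|\nabla\phi_T(0)+\xi|^{4p}}^{1/2}
  \lesssim\mu^p|\xi|^{2p}.
\]
By Jensen's inequality the bound
$\expec{|\phi_T(0)|^{2p}}\lesssim\mu^p|\xi|^{2p}$ extends to all $p\ge1$.
Finally,
\[
  |\xi|^{2p}=\big|\expec{\nabla\phi_T(0)+\xi}\big|^{2p}
  \le\expec{|\nabla\phi_T(0)+\xi|^{2p}},
\]
and the theorem follows from \eqref{eq:mu}.\qed

\begin{thebibliography}{99}

\bibitem{BO} P.~Bella and F.~Otto,
Corrector estimates for elliptic systems with random periodic coefficients,
\emph{Multiscale Model. Simul.} 14 (2016); arXiv:1409.5271.

\bibitem{BMN} J.~Ben-Artzi, D.~Marahrens and S.~Neukamm,
Moment bounds on the corrector of stochastic homogenization of non-symmetric
elliptic finite difference equations,
\emph{Comm. Partial Differential Equations} 42 (2017); arXiv:1407.6984.

\bibitem{CD} J.~G.~Conlon and M.~Dabkowski,
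On regularity of averaged Green's functions in homogenization of elliptic PDE,
arXiv:2610.01656 (2026).

\bibitem{CN} J.~G.~Conlon and A.~Naddaf,
Green's functions for elliptic and parabolic equations with random coefficients,
\emph{New York J. Math.} 6 (2000).

\bibitem{CS} J.~G.~Conlon and T.~Spencer,
Strong convergence to the homogenized limit of elliptic equations with random
coefficients, \emph{Trans. Amer. Math. Soc.} 366 (2014).

\bibitem{DO} M.~Duerinckx and F.~Otto,
Higher-order pathwise theory of fluctuations in stochastic homogenization,
\emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020).

\bibitem{FN} J.~Fischer and S.~Neukamm,
Optimal homogenization rates in stochastic homogenization of nonlinear uniformly
elliptic equations and systems,
\emph{Arch. Ration. Mech. Anal.} 242 (2021); arXiv:1908.02273.

\bibitem{GNO} A.~Gloria, S.~Neukamm and F.~Otto,
Quantification of ergodicity in stochastic homogenization: optimal bounds via
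spectral gap on Glauber dynamics, \emph{Invent. Math.} 199 (2015).

\bibitem{GO} A.~Gloria and F.~Otto,
An optimal variance estimate in stochastic homogenization of discrete elliptic
equations, \emph{Ann. Probab.} 39 (2011).

\bibitem{GQ} A.~Gloria and S.~Qi,
Moment bounds on correctors for the degenerate random conductance model,
arXiv:2605.20115 (2026).

\bibitem{JO} M.~Josien and F.~Otto,
The annealed Calder\'on--Zygmund estimate as convenient tool in quantitative
stochastic homogenization, \emph{J. Funct. Anal.} 283 (2022); arXiv:2005.08811.

\bibitem{MO} D.~Marahrens and F.~Otto,
Annealed estimates on the Green function,
\emph{Probab. Theory Related Fields} 163 (2015); arXiv:1304.4408.

\bibitem{NS} A.~Naddaf and T.~Spencer,
Estimates on the variance of some homogenization problems,
unpublished preprint (1998).

\bibitem{PV} G.~C.~Papanicolaou and S.~R.~S.~Varadhan,
Boundary value problems with rapidly oscillating random coefficients,
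in \emph{Random Fields (Esztergom, 1979)}, North-Holland, 1981.

\end{thebibliography}

\end{document}
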